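\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\ev}{\operatorname{ev}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\textbf{Holonomy and the stochastic Lie-Scheffers Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which Stratonovich equations have a superposition rule. For analytic equations driven by an analytic, possibly degenerate, diffusion, we prove that every solution is locally a measurable function of finitely many fixed ones if and only if a certain holonomy algebra is finite dimensional. This condition is strictly weaker than the classical one of Lie, and no tangency or genericity hypothesis is made. We also characterize, for smooth equations driven by an arbitrary continuous semimartingale, the existence of a measurable rule that serves an open set of families of particular solutions. Examples show that the two criteria differ and that analyticity is needed in both directions of the first one.
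\end{abstract}

\section{Introduction}

Finitely many solutions of a linear or a Riccati equation are enough to write down all the others. A formula of this kind, which gives any solution in terms of its initial value and of the current values of some particular solutions, is called a {\bfi superposition rule}. By the {\bfi Lie-Scheffers Theorem}~\cite{Lie}, a time-dependent vector field has such a rule, valid for generic particular solutions, exactly when its values generate a finite dimensional Lie algebra. See~\cite{BM, CGM} for modern treatments.

L\'azaro-Cam\'{\i} and Ortega~\cite{LO} posed the problem for Stratonovich equations $\delta\Gamma=S(X,\Gamma)\delta X$ driven by a semimartingale $X$. Their definition asks for one fixed family of particular solutions and for a function that need not be smooth. The direct part of their main result, \cite[Theorem 3.1]{LO}, derives a rule from an involutivity condition. The converse part produces a finite dimensional Lie algebra, provided that the rule defines a family of submanifolds, that the diagonal extensions of the components of $S$ are tangent to them, and that the initial point is regular for an associated foliation.

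Fern\'andez-Saiz, de Lucas, Rivas, and Zajac~\cite{FLRZ} showed that involutivity does not suffice, and replaced it by the classical condition that the vector fields $S_j(x,\cdot)$ lie in a finite dimensional Lie algebra; see also~\cite{LZ}. They work with smooth objects at generic points, and their rules must serve a generic family of particular solutions. To our knowledge, no necessary and sufficient condition is available for the rules defined in~\cite{LO}, and for neither notion is there one that covers nonsmooth rules or takes the degeneracy of the noise into account.

Our goal is to provide these conditions. The main result, Theorem~\ref{main}, concerns the definition in~\cite{LO}. We regard $S$ as a connection over the state space of the noise and attach to it a Lie algebra $\hol$, computed from iterated brackets. For analytic equations driven by an analytic diffusion we prove that
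\[
\text{a Borel superposition rule exists}\quad\Longleftrightarrow\quad\dim\hol<\infty .
\]
In that case the rule can be chosen continuous, and a change of variables that depends on the noise turns the equation into one of the classical type. The classical condition itself is not necessary, even for scalar polynomial equations. Our second result, Theorem~\ref{uniform theorem}, treats rules that serve an open set of families, as in~\cite{FLRZ}. It gives an exact criterion for every continuous semimartingale, every smooth $S$, and rules that are merely Borel.

The closest deterministic work is that of Cari\~nena, Grabowski, and de Lucas~\cite{CGL}, who characterize by a bracket condition the families of ordinary differential equations with a common smooth time-dependent rule. Finiteness of a Lie rank is also the known criterion for finite dimensional realizations of control systems~\cite{Fliess} and of interest rate models~\cite{BS}, and Ocone~\cite{Ocone} used Malliavin calculus to exclude finite sets of sufficient statistics in filtering. The techniques that we borrow are credited where they appear.

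The paper is organized as follows. Section~\ref{rules} contains the definitions and a proposition that converts a measurable relation between solutions into a constraint on vector fields. Section~\ref{theorem section} proves the main theorem. Section~\ref{uniform section} deals with arbitrary semimartingales, and Section~\ref{examples} collects examples and counterexamples.

\section{Superposition rules and the holonomy algebra}
\label{rules}

We work on a filtered probability space that satisfies the usual conditions. All semimartingales are continuous and $\delta$ denotes the Stratonovich differential. Consider the equation on $\R^n$
\begin{equation}
\label{sde}
\delta\Gamma=S(X,\Gamma)\delta X=\sum_{j=1}^{l}S_j(X,\Gamma)\,\delta X^j,
\end{equation}
where $X$ is an $\R^l$-valued semimartingale that starts at a point $x_0$ and the maps $S_j:\R^l\times\R^n\to\R^n$ are smooth. Solutions may explode. The solution that starts at $z$ is denoted by $\Gamma^z$. For $p=(p_1,\ldots,p_m)\in\R^{nm}$ we write $\Gamma^p=(\Gamma^{p_1},\ldots,\Gamma^{p_m})$ and $\ev_p(Y)=(Y(p_1),\ldots,Y(p_m))$, $Y\in\mathfrak{X}(\R^n)$.

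\begin{definition}
\label{def rule}
A {\bfi superposition rule} for (\ref{sde}) based at $p\in\R^{nm}$ is a map $\Phi:\R^n\times\R^{nm}\to\R^n$, Borel in its second argument, such that for each $z\in\R^n$ there is an a.s.\ positive stopping time $\tau_z$, not exceeding the lifetimes of $\Gamma^z$ and $\Gamma^p$, with
\[
\Gamma^z_t=\Phi(z;\Gamma^p_t)\quad\text{for all }t<\tau_z,\ \text{a.s.}
\]
An {\bfi extended rule} is defined in the same way, with $\Phi(z;X_t,\Gamma^p_t)$ on the right hand side. A rule holds {\bfi up to exit times} if each $\tau_z$ can be taken to be the exit time of $(X,\Gamma^p,\Gamma^z)$ from a neighborhood of $(x_0,p,z)$.
\end{definition}

The first notion is \cite[Definition 2.1]{LO}, with measurability added. Every superposition rule is an extended rule.

In this section and the next one we write the noise as a solution of
\begin{equation}
\label{noise}
\delta X=\sum_{j=0}^{d}A_j(X)\,\delta W^j,\qquad W^0_t=t,
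\end{equation}
where $A_j\in\mathfrak{X}(\R^l)$ and $W=(W^1,\ldots,W^d)$ is a semimartingale. After adding a component to $X$ on which $S$ acts trivially, we assume that its first component is the time: $x_0^1=0$, $A_0^1=1$, and $A_j^1=0$ for $j\geq1$. Any noise can be written in this way, by taking the coordinate vector fields as the $A_j$. If $W$ is a Brownian motion, then (\ref{noise}) describes a diffusion, on which we impose no ellipticity. We call the system {\bfi analytic} if $S$ and the $A_j$ are real analytic.

The pair $(X,\Gamma)$ solves the equation driven by $(W^0,W)$ and the vector fields
\[
H_j(x,z)=\big(A_j(x),\,S(x,z)A_j(x)\big),\qquad j=0,\ldots,d.
\]
Let $\mathfrak{L}$ be the real Lie algebra that they generate. Each $Z\in\mathfrak{L}$ has the form $Z(x,z)=(Z^b(x),Z^f(x,z))$.

\begin{definition}
The {\bfi holonomy algebra} of the system is
\[
\hol=\{Z^f(x_0,\cdot)\mid Z\in\mathfrak{L},\ Z^b(x_0)=0\}\subset\mathfrak{X}(\R^n).
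\]
\end{definition}

This is a Lie algebra, since it consists of the restrictions to $\{x_0\}\times\R^n$ of the elements of $\mathfrak{L}$ tangent to that fiber. When the $A_j$ are the coordinate vector fields, $\hol$ is spanned by the values over $x_0$ of the brackets of length at least two of the $H_j$. These are the curvature of the connection $S$ and its covariant derivatives, so $\hol$ is the analog of the infinitesimal holonomy algebra in \cite[Chapter II]{KN}.

Let $\mathfrak{J}$ be the smallest subspace of $\mathfrak{L}$ that contains $H_1,\ldots,H_d$ and is stable under bracketing with $H_0,\ldots,H_d$. Then $\mathfrak{L}=\R H_0+\mathfrak{J}$, and the elements of $\mathfrak{J}$ have zero time component. Consequently
\begin{equation}
\label{in ideal}
Z\in\mathfrak{L}\ \text{ and }\ Z^b(x_0)=0\quad\Longrightarrow\quad Z\in\mathfrak{J}.
\end{equation}
The {\bfi diagonal extension} of $Z$ to any number $k$ of copies of $\R^n$ is
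\[
\widetilde Z(x,q_1,\ldots,q_k)=(Z^b(x),Z^f(x,q_1),\ldots,Z^f(x,q_k)),
\]
and similarly for vector fields on $\R^n$. The map $Z\mapsto\widetilde Z$ preserves brackets.

We call $W$ {\bfi nondegenerate} if $d[W^i,W^j]=c^{ij}dC$, where $C$ is a strictly increasing continuous process and the matrix $(c^{ij})$ is positive definite. Brownian motion is an example.

\begin{lemma}
\label{doob}
Let $W$ be nondegenerate, let $f_0,\ldots,f_d$ be real semimartingales, and let $\tau$ be a stopping time. If $\sum_{j=0}^d\int f_j\,\delta W^j$ vanishes on $[0,\tau)$, then so does each $f_j$.
\end{lemma}

\noindent\textbf{Proof.\ \ } The quadratic variation $\int\sum_{i,j\geq1}c^{ij}f_if_j\,dC$ vanishes on $[0,\tau)$. By continuity $f_1,\ldots,f_d$ vanish there, and hence so do their Stratonovich integrals. What remains is $\int f_0\,dt=0$. \quad$\blacksquare$

\medskip

We will use three standard results.
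\begin{itemize}
\item {\bf Stochastic flows} \cite[Chapter 4]{Kunita}. A Stratonovich equation whose coefficients are smooth and compactly supported in the state variable generates a flow $\varphi_t$ of diffeomorphisms. The flow depends smoothly on any smooth parameters, and its derivatives are jointly continuous and solve the differentiated equations. If $V_j$ are the vector fields and $W^j$ the drivers, then $\delta(\varphi^*\mathcal{T})=\sum_j\varphi^*(\mathcal{L}_{V_j}\mathcal{T})\,\delta W^j$ for every tensor field $\mathcal{T}$.
\item {\bf Nagano's Theorem}~\cite{Nagano}. Given a Lie algebra of analytic vector fields, through each point there passes an analytic submanifold whose tangent space at each of its points is the set of values of the algebra there.
\item {\bf Frisch's Theorem}~\cite{Frisch}. The ring of germs of real analytic functions along a compact cube is Noetherian.
\end{itemize}

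The next proposition takes the place of the tangency hypothesis of~\cite{LO}. The first step of its proof is Bismut's argument for H\"ormander's Theorem~\cite{Bismut}. The second slices Wiener space along Cameron-Martin directions, in the spirit of Bouleau and Hirsch~\cite{BH}.

\begin{proposition}
\label{graph}
Let $W$ be a Brownian motion and suppose that some $Y\in\hol$ satisfies $\ev_p(Y)=0$ and $Y(z)\neq0$. Put $\xi=(X,\Gamma^p,\Gamma^z)$. Let $U$ be a bounded open neighborhood of $\xi_0$, and let $T>0$ be such that $E=\{\xi_t\in U\text{ for all }t\leq T\}$ has positive probability. Then, for every Borel map $f$,
\[
P\big(E\cap\{\Gamma^z_T=f(X_T,\Gamma^p_T)\}\big)<P(E).
\]
If the system is analytic, the left hand side is zero.
\end{proposition}

\noindent\textbf{Proof.\ \ } Let $\pi:\R^l\times\R^{nm}\times\R^n\to\R^l\times\R^{nm}$ be the projection and let $Q$ be a compact cube that contains $U$. Multiply the $\widetilde H_j$ by a compactly supported smooth function equal to one near $Q$, and call the results $V_j$. We may assume that $\delta\xi=\sum_jV_j(\xi)\delta W^j$, since this changes neither $E$ nor $\xi|_{[0,T]}$ on $E$. Let $J_t$ be the derivative of the flow at $\xi_0$. As $\pi\widetilde H_j$ does not depend on the last variable, $J_T$ preserves $\ker\pi$ on $E$. For every vector field $Z$,
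\begin{equation}
\label{pullback}
\delta\big(J^{-1}Z(\xi)\big)=\sum_{j=0}^dJ^{-1}[V_j,Z](\xi)\,\delta W^j.
\end{equation}
Define the subspaces
\[
I=\{\widetilde Z(\xi_0)\mid Z\in\mathfrak{J}\},\qquad
R_t=\operatorname{span}\{J_s^{-1}V_j(\xi_s)\mid s\leq t,\ j\geq1\},\qquad
\mathcal{R}=J_TR_T.
\]

\noindent{\it Step 1: $I\subset R_T$ a.s.} By Blumenthal's zero-one law, $\bigcap_{t>0}R_t$ is a.s.\ equal to a deterministic subspace $R$. The stopping time $\sigma=\inf\{t\mid R_t\not\subset R\}$ is a.s.\ positive, because the $R_t$ are nested and finite dimensional. Let $\ell$ be a linear form that vanishes on $R$, and consider the space of vector fields $Z$ such that $\ell(J^{-1}Z(\xi))=0$ on $[0,\sigma)$ a.s. It contains $V_1,\ldots,V_d$. By (\ref{pullback}) and Lemma~\ref{doob}, it is stable under bracketing with $V_0,\ldots,V_d$. Evaluation at time zero gives $\ell(I)=0$, which proves the claim.

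By (\ref{in ideal}), the nonzero vector $(0,0,Y(z))$ belongs to $I$. Therefore
\begin{equation}
\label{vertical}
\mathcal{R}\cap\ker\pi\neq0\quad\text{a.s.\ on }E.
\end{equation}

\noindent{\it Step 2: slicing.} Let $\rho$ be the essential supremum of $\dim\pi\mathcal{R}$ on $E$ and let $E'=E\cap\{\dim\pi\mathcal{R}=\rho\}$, so that $P(E')>0$. The first assertion will follow from
\begin{equation}
\label{null}
P\big(E'\cap\{\xi_T\in\operatorname{graph}f\}\big)=0.
\end{equation}
Take smooth functions $h_1,h_2,\ldots$ with dense span in $L^2([0,T];\R^d)$. For $u\in\R^k$, let $\xi^u$ be the solution driven by $W+\sum_{i\leq k}u_i\int h_i\,dt$, in a version that is smooth in $u$ and jointly continuous. Variation of constants gives
\[
\partial_{u_i}\xi^u_T\big|_{u=0}=J_T\int_0^T\sum_{j=1}^dh_i^j(s)J_s^{-1}V_j(\xi_s)\,ds,
\]
and these vectors span $\mathcal{R}$ as $i$ ranges over all positive integers. Let $\mathcal{C}(u)$ be the event that
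\begin{enumerate}
\item[(1)] $\xi^u$ stays in $U$ on $[0,T]$ and $\xi^u_T\in\operatorname{graph}f$;
\item[(2)] $\operatorname{rank}(\pi D_u\xi^u_T)=\rho<\operatorname{rank}(D_u\xi^u_T)$.
\end{enumerate}
Suppose that (\ref{null}) fails. By (\ref{vertical}) we can then fix $k$ such that $P(\mathcal{C}(0))>0$.

By the Cameron-Martin Theorem, the laws of the pairs $(\xi^u,D_u\xi^u_T)$, $u\in\R^k$, are all equivalent. This has two consequences. First, $P(\mathcal{C}(u))>0$ for all $u$, so by Fubini's Theorem the set $\Sigma(\omega)=\{u\mid\omega\in\mathcal{C}(u)\}$ has positive Lebesgue measure with positive probability. Second, a.s.\ $\operatorname{rank}(\pi D_u\xi^u_T)\leq\rho$ at all the rational points of the open set $\{u\mid\xi^u\text{ stays in }U\text{ on }[0,T]\}$. By lower semicontinuity of the rank, the bound holds at all the points of that set. Fix $\omega$ with both properties.

Near a point of $\Sigma(\omega)$, the map $u\mapsto\pi\xi^u_T$ has constant rank $\rho$. By (2) and the constant rank theorem, there is a coordinate cube $(w_1,\ldots,w_k)$ around that point in which $\pi\xi_T$ does not depend on $w_k$, while some component of $\xi_T$ is strictly monotone in $w_k$. Each $w_k$-segment then has at most one point that is mapped into the graph of $f$. Thus $\Sigma(\omega)$ meets the cube in a null set. Countably many such cubes cover $\Sigma(\omega)$, which is a contradiction.

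\smallskip
\noindent{\it Step 3: the analytic case.} It suffices to show that $E'=E$ a.s. By Frisch's Theorem, the module generated along $Q$ by the diagonal extensions of the elements of $\mathfrak{J}$ is generated by finitely many of them, say $Z_1,\ldots,Z_\nu$. In particular $[V_j,Z_\alpha]=\sum_\beta c_{j\alpha}^\beta Z_\beta$ near $Q$, with analytic coefficients. Let $\ell$ be a linear form that vanishes on $I$. By (\ref{pullback}), until $\xi$ leaves $U$ the processes $y_\alpha=\ell(J^{-1}Z_\alpha(\xi))$ solve the linear system
\[
\delta y_\alpha=\sum_{j,\beta}c_{j\alpha}^\beta(\xi)\,y_\beta\,\delta W^j,\qquad y_\alpha(0)=0,
\]
and so they vanish. Since $V_1,\ldots,V_d$ are combinations of the $Z_\alpha$ on $Q$, we get $R_T\subset I$ on $E$. Hence $\mathcal{R}=J_TI$ on $E$. As $J_T$ preserves $\ker\pi$, the dimension of $\pi\mathcal{R}$ on $E$ is the constant $\dim\pi I$. \quad$\blacksquare$

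\section{The stochastic Lie-Scheffers Theorem in terms of holonomy}
\label{theorem section}

\begin{theorem}
\label{main}
Consider the equation (\ref{sde}) with the noise (\ref{noise}), and let $r=\dim\hol$.
\begin{enumerate}
\item[{\bf (i)}] Suppose that the system is analytic and that $r<\infty$. If $m\geq2(l+r)+1$, then for Lebesgue almost every $p\in\R^{nm}$ there is a continuous superposition rule based at $p$. For any $m$, there is an extended rule based at every $p$ such that $\ev_p$ is injective on $\hol$. These rules are the same for all semimartingales $W$.

\item[{\bf (ii)}] Conversely, suppose that there is a superposition rule, or just an extended rule, based at $p\in\R^{nm}$. Assume one of the following:
\begin{enumerate}
\item[(a)] $W$ is a Brownian motion and the system is analytic;
\item[(b)] $W$ is a Brownian motion and the rule holds up to exit times;
\item[(c)] $W$ is nondegenerate and each $\Phi(z;\cdot)$ is smooth near the initial point.
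\end{enumerate}
Then $\ev_p$ is injective on $\hol$. In particular, $r\leq nm$.

\item[{\bf (iii)}] Under the hypotheses of (i), let $Y_1,\ldots,Y_r$ be a basis of $\hol$. There are analytic functions $\beta_j^\alpha$ defined near $x_0$ and an analytic $\R^n$-valued map $G$ defined near $\{x_0\}\times\R^n$, with $G(x_0,\cdot)=\mathrm{id}$, such that for each $z$, up to a positive stopping time,
\[
\Gamma^z=G(X,\widehat\Gamma^z),\qquad\text{where}\quad
\delta\widehat\Gamma^z=\sum_{j=0}^d\sum_{\alpha=1}^r\beta_j^\alpha(X)Y_\alpha(\widehat\Gamma^z)\,\delta W^j,\quad\widehat\Gamma_0^z=z.
\]
\end{enumerate}
In particular, an analytic system in which $W$ is a Brownian motion admits a superposition rule if and only if its holonomy algebra is finite dimensional.
\end{theorem}

\noindent\textbf{Proof.\ \ (i)} We first show that the flow stays in a finite dimensional family of maps. Choose $Z_1,\ldots,Z_{l'}\in\mathfrak{L}$ such that the vectors $Z_i^b(x_0)$ form a basis of $\{Z^b(x_0)\mid Z\in\mathfrak{L}\}$. Choose also $Z_{l'+1},\ldots,Z_{l'+r}\in\mathfrak{L}$ with $Z_{l'+\alpha}(x_0,\cdot)=(0,Y_\alpha)$, where the $Y_\alpha$ form a basis of $\hol$. Put $N=l'+r\leq l+r$. Along $\{x_0\}\times\R^n$, every element of $\mathfrak{L}$ is a combination of $Z_1,\ldots,Z_N$ with constant coefficients. For $\theta=(\eta,c)\in\R^{l'}\times\R^r$ set
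\[
e(\theta,z)=\exp\Big(\sum_i\eta_iZ_i\Big)\circ\exp\Big(\sum_\alpha c_\alpha Z_{l'+\alpha}\Big)(x_0,z)=:\big(b(\eta),F(\theta,z)\big),
\]
where $\exp$ is the time one flow. This map is defined and analytic near $\{0\}\times\R^n$. We let $F(\theta,\cdot)$ act on tuples of points componentwise.

Since $r<\infty$, there is a finite tuple $q$ such that $\ev_q$ is injective on $\hol$. The map $\iota(\theta)=(b(\eta),F(\theta,q))$ is then an immersion at $0$. Fix $z\in\R^n$. The values at $(x_0,q,z)$ of the diagonal extensions of the elements of $\mathfrak{L}$ form a space of dimension exactly $N$, so Nagano's Theorem provides an $N$-dimensional integral manifold through that point. For small $\theta$, the immersion $\theta\mapsto(\iota(\theta),F(\theta,z))$ takes values in this manifold and therefore parametrizes it. In this parametrization $\widetilde H_j$ becomes an analytic vector field $K_j$ near $0\in\R^N$. It satisfies $D\iota\cdot K_j=\widetilde H_j\circ\iota$, so its germ does not depend on $z$. Thus, for each $z$ and all small $\theta$,
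\begin{equation}
\label{related}
H_j(e(\theta,z))=D_\theta e(\theta,z)\,K_j(\theta),\qquad j=0,\ldots,d.
\end{equation}

Let $D_k\subset\R^n$ be the open ball of radius $k$ centered at the origin. Choose open balls $\Theta_1\supset\Theta_2\supset\cdots$ centered at $0\in\R^N$ such that the $K_j$ are analytic on $\Theta_1$ and $e$ is analytic near $\overline{\Theta}_k\times\overline{D}_k$. By analytic continuation in $\theta$, (\ref{related}) holds on $\Theta_k\times D_k$. Let $\theta_t$ solve $\delta\theta=\sum_jK_j(\theta)\delta W^j$ with $\theta_0=0$. The chain rule and uniqueness of solutions give, for $z\in D_k$,
\begin{equation}
\label{realization}
(X_t,\Gamma^z_t)=e(\theta_t,z)\quad\text{until $\theta_t$ leaves }\Theta_k.
\end{equation}

If $\ev_p$ is injective on $\hol$, take $q=p$ and let $\vartheta$ be a local analytic left inverse of $\iota$. By (\ref{realization}), $\Gamma^z=F(\vartheta(X,\Gamma^p),z)$ up to a positive stopping time. Setting this function equal to zero where it is undefined, we obtain an extended rule.

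It remains to eliminate $X$. For this we use a version of Sontag's theorem on the identification of parameters~\cite{Sontag}, whose short proof we include.

\begin{lemma}
\label{sontag}
Let $m>2N$. Almost every $p\in D_k^m$ has the following property: if $\theta,\bar\theta\in\Theta_k$ and $F(\theta,p)=F(\bar\theta,p)$, then $F(\theta,\cdot)=F(\bar\theta,\cdot)$ on $\overline{D}_k$.
\end{lemma}

\noindent\textbf{Proof.\ \ } For $w=(\theta,\bar\theta)$ put $g(w,z)=|F(\theta,z)-F(\bar\theta,z)|^2$. Let $\Delta\subset\Theta_k^2$ be the open set of those $w$ for which $g(w,\cdot)$ is not identically zero on $D_k$. If $w\in\Delta$, each zero of the analytic function $g(w,\cdot)$ has finite order. At such a zero there is hence a multi-index $\gamma$ with $\partial_z^\gamma g=0$ and $\nabla_z\partial_z^\gamma g\neq0$. It follows that
\[
\{(w,p)\in\Delta\times D_k^m\mid g(w,p_1)=\cdots=g(w,p_m)=0\}
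\]
is covered by countably many submanifolds of codimension $m$. Their dimension is $2N+nm-m<nm$, so their projections to $D_k^m$ are null. \quad$\blacktriangledown$

\medskip

Take $p$ outside the union over $k$ of the exceptional sets, and take $k_0$ with $p\in D_{k_0}^m$. Let $C_k\subset\Theta_k$ be the closed concentric ball of half the radius. For $k\geq k_0$, the continuous map $(z,\theta)\mapsto(z,F(\theta,p))$ on the compact set $\overline{D}_k\times C_k$ is a quotient map onto its image. By Lemma~\ref{sontag}, $F$ is constant on its fibers. Tietze's Theorem then yields a continuous $\Phi_k:\R^n\times\R^{nm}\to\R^n$ such that
\[
F(\theta,z)=\Phi_k(z;F(\theta,p))\qquad\text{for }z\in\overline{D}_k,\ \theta\in C_k.
\]
Let $(\chi_k)_{k\geq k_0}$ be a locally finite partition of unity on $\R^n$ with $\operatorname{supp}\chi_k\subset D_k$, and put $\Phi(z;\cdot)=\sum_k\chi_k(z)\Phi_k(z;\cdot)$. Given $z$, let $k$ be the largest index with $\chi_k(z)\neq0$ and let $\tau_z$ be the exit time of $\theta_t$ from the interior of $C_k$. By (\ref{realization}), $\Gamma^z=\Phi(z;\Gamma^p)$ on $[0,\tau_z)$. The construction of $\Phi$ did not involve $W$.

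\medskip

\noindent\textbf{(ii)} Suppose that some $Y\in\hol$ has $\ev_p(Y)=0$ and $Y(z)\neq0$ for some $z$. In case (a), choose $T$ and $U$ in Proposition~\ref{graph} so that $E\cap\{T<\tau_z\}$ has positive probability. In case (b), choose them so small that $P(E)>0$ and $E\subset\{T<\tau_z\}$. In both cases $f=\Phi(z;\cdot)$ contradicts that proposition.

In case (c), the map $\Psi(x,q,y)=y-\Phi(z;x,q)$ is smooth on a neighborhood of $\xi_0=(x_0,p,z)$. Decrease $\tau_z$ so that $\xi=(X,\Gamma^p,\Gamma^z)$ stays in a compact subset of that neighborhood before $\tau_z$. By the chain rule and Lemma~\ref{doob}, the space of smooth functions that a.s.\ vanish along $\xi$ on $[0,\tau_z)$ is stable under the operators $\widetilde H_j$. It contains the components of $\Psi$, so $(\widetilde Z\Psi)(\xi_0)=0$ for all $Z\in\mathfrak{L}$. When $Z(x_0,\cdot)=(0,Y)$ this reads $Y(z)=0$, which is again a contradiction.

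\medskip

\noindent\textbf{(iii)} Put $\Lambda(\eta,z)=e((\eta,0),z)$, so that $e((\eta,c),z)=\Lambda(\eta,\exp(\sum_\alpha c_\alpha Y_\alpha)z)$. At $c=0$, the identity (\ref{related}) says that $\Lambda$ relates the vector field
\[
\sum_{i=1}^{l'}K_j^i(\eta,0)\frac{\partial}{\partial\eta_i}+\sum_{\alpha=1}^rK_j^{l'+\alpha}(\eta,0)\,Y_\alpha(z)
\]
to $H_j$. Let $(\eta_t,\widehat\Gamma^z_t)$ be the solution, started at $(0,z)$, of the equation defined by these vector fields. Then $(X,\Gamma^z)=\Lambda(\eta,\widehat\Gamma^z)$ up to a positive stopping time. The immersion $b$ has a local analytic left inverse $b^-$, and $\eta_t=b^-(X_t)$. It suffices to take $G(x,z)=F((b^-(x),0),z)$ and $\beta_j^\alpha(x)=K_j^{l'+\alpha}(b^-(x),0)$. \quad$\blacksquare$

\begin{remark}
\normalfont Theorem~\ref{main} compares with earlier results as follows.
\begin{enumerate}
\item[{\bf (i)}] The converse uses neither the tangency nor the regular leaf hypothesis of \cite[Theorem 3.1]{LO}, and in cases (a) and (b) the rule is only measurable. The bound $r\leq nm$ is attained by the Riccati equation $\delta\Gamma=\Gamma^2dt+\delta W$, for which $\hol\simeq\mathfrak{sl}_2$ and the cross ratio gives a rule with $m=3$.

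\item[{\bf (ii)}] If all the $S_j(x,\cdot)$ lie in a finite dimensional Lie algebra, as in~\cite{FLRZ}, then so do all the $Z^f(x,\cdot)$, and $r<\infty$. Section~\ref{abel} shows that the opposite implication fails. Part (iii) explains the difference: the classical form is reached only after a change of variables that depends on $X$. When $\hol=0$, that part gives a representation $\Gamma^z=G(X,z)$ of the type found by Doss~\cite{Doss} and Sussmann~\cite{Sussmann}.

\item[{\bf (iii)}] The obstruction is a stochastic one. If $X_t=t$ then $\hol=0$, so every analytic ordinary differential equation has a rule in the sense of Definition~\ref{def rule}: the particular solutions serve as a clock.

\item[{\bf (iv)}] The final equivalence is proved only for analytic systems driven by diffusions. Both of its implications fail for smooth systems, as Section~\ref{smooth} shows.
\end{enumerate}
\end{remark}

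For autonomous equations the theorem gives back Lie's condition, now as a consequence of measurability alone.

\begin{corollary}
\label{autonomous}
Let $Y_0,\ldots,Y_d$ be smooth vector fields on $\R^n$ and let $B$ be a Brownian motion in $\R^d$. The equation $\delta\Gamma=Y_0(\Gamma)dt+\sum_{j\geq1}Y_j(\Gamma)\delta B^j$ has a superposition rule that holds up to exit times if and only if $\mathrm{Lie}\{Y_0,\ldots,Y_d\}$ is finite dimensional. If the $Y_j$ are analytic, the requirement on exit times can be omitted.
\end{corollary}

\noindent\textbf{Proof.\ \ } Take $X=(t,B)$. The brackets of length at least two of the $H_j$ coincide with those of the $Y_j$. Thus $\hol$ is the derived algebra of $\mathrm{Lie}\{Y_0,\ldots,Y_d\}$ and has codimension at most $d+1$ in it. Necessity follows from Theorem~\ref{main}~(ii). Sufficiency is the classical construction~\cite{CGM, FLRZ}. We give it in a form that is valid at nongeneric points, using a moving frame~\cite{FO}.

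\begin{lemma}
\label{frame}
Let $\mathfrak{g}$ be a finite dimensional Lie algebra of smooth vector fields on an open set $V\subset\R^n$, and let $V'\subset V$ be open and nonempty. Let $E_1,\ldots,E_k\in\mathfrak{g}$ restrict to a basis of $\mathfrak{g}|_{V'}$, put $F_\theta=\exp(\theta_1E_1)\circ\cdots\circ\exp(\theta_kE_k)$, and let $m\geq\max(k,1)$. There are a point $p\in(V')^m$, a neighborhood $O\subset(V')^m$ of $p$, and a smooth map $\theta:O\to\R^k$ with $\theta(p)=0$, such that $\kappa(z,q)=F_{\theta(q)}(z)$ satisfies $\widetilde Y\kappa=0$ for all $Y\in\mathfrak{g}$ on the open subset of $V'\times O$ where it is defined.
\end{lemma}

\noindent\textbf{Proof.\ \ } Choose the points $p_a$ one at a time, lowering the dimension of the kernel at each step, so that $\ev_p$ is injective on $\mathfrak{g}|_{V'}$. Pulling back by $\exp(tY)$ acts on $\mathfrak{g}$ as $e^{t\operatorname{ad}Y}$. Hence, for $z\in V'$,
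\[
\partial_{\theta_i}F_\theta(z)=D_zF_\theta(z)\sum_jM_{ij}(\theta)E_j(z),
\]
where the matrix $M$ is smooth, independent of $z$, and equal to the identity at $0$. Take a linear map $\varpi:\R^{nm}\to\R^k$ such that $\partial_\theta\varpi F_\theta(p)$ is invertible at $\theta=0$, and define $\theta(q)$ implicitly by $\varpi F_{\theta(q)}(q)=\varpi p$. Choose $O$ so that $M$ and $\partial_\theta\varpi F_\theta(q)$ are invertible at $\theta(q)$ for $q\in O$. The derivative of $(z,q)\mapsto(F_{\theta(q)}(z),F_{\theta(q)}(q))$ along $\widetilde E_j$ is
\[
\sum_ic_i\,\partial_{\theta_i}\big(F_\theta(z),F_\theta(q)\big),\qquad c_i=(M^{-1})_{ji}+\widetilde E_j\theta_i.
\]
Its second component is annihilated by $\varpi$, so all the $c_i$ vanish. \quad$\blacktriangledown$

\medskip

Apply the lemma to $\mathrm{Lie}\{Y_0,\ldots,Y_d\}$ with $V=V'=\R^n$. Up to an exit time, $\kappa(\Gamma^z,\Gamma^p)=\kappa(z,p)=z$. The required rule is $\Phi(z;q)=F_{\theta(q)}^{-1}(z)$, extended by zero outside its domain. \quad$\blacksquare$

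\section{Uniform superposition rules for arbitrary semimartingales}
\label{uniform section}

In the classical theory and in~\cite{FLRZ}, a single function serves an open set of families of particular solutions. Solving it for the integration constants leads to the following definition. In this section $X$ is any semimartingale and $S$ is only smooth.

\begin{definition}
A {\bfi uniform superposition rule} with $m$ solutions on an open set $V\subset\R^n$ consists of a nonempty open set $O\subset V^m$ and a Borel map $\kappa:V\times O\to\R^n$, injective in its first argument, with the following property. For every $s\geq0$ and $y\in V\times O$, the map $\kappa$ is a.s.\ constant along the $(m+1)$-tuple of solutions of (\ref{sde}) started from $y$ at time $s$, until that tuple leaves $V\times O$.
\end{definition}

The criterion has to discard the part of $S$ that the noise does not excite. Give $\mathfrak{X}(V)$ the $C^\infty$ topology. We call a continuous linear form $\lambda$ on $\mathfrak{X}(V)$ {\bfi null} if the process
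\[
N^\lambda=\sum_{j=1}^l\int\lambda\big(S_j(X,\cdot)\big)\,\delta X^j
\]
vanishes identically a.s. Let $\mathcal{E}(V)$ be the space of vector fields annihilated by all null forms. The {\bfi effective algebra} $\mathfrak{g}(V)$ is the Lie algebra generated by $\mathcal{E}(V)$.

\begin{theorem}
\label{uniform theorem}
Let $V\subset\R^n$ be open.
\begin{enumerate}
\item[{\bf (i)}] Suppose that $\mathfrak{g}(V)$ has a finite basis $Y_1,\ldots,Y_r$. Then there are functions $b_j^\alpha\in C^\infty(\R^l)$ such that every solution of (\ref{sde}) satisfies, as long as it stays in $V$,
\begin{equation}
\label{reduced}
\delta\Gamma=\sum_{j,\alpha}b_j^\alpha(X)Y_\alpha(\Gamma)\,\delta X^j.
\end{equation}
Moreover, there is a smooth uniform rule with $\max(r,1)$ solutions on every nonempty open set relatively compact in $V$.
\item[{\bf (ii)}] Conversely, if there is a uniform rule with $m$ solutions on $V$, then $\dim\mathfrak{g}(V)\leq nm$.
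\end{enumerate}
Hence a uniform rule exists on some neighborhood of a given point if and only if the effective algebra of some neighborhood of that point is finite dimensional.
\end{theorem}

\noindent\textbf{Proof.\ \ (i)} Convergence of $\lambda$ in the strong dual of $\mathfrak{X}(V)$ implies local $C^1$ convergence of the functions $x\mapsto\lambda(S_j(x,\cdot))$, and hence convergence of $N^\lambda$ in probability. The null forms are thus a closed subspace. Since $\mathfrak{X}(V)$ is reflexive, the Hahn-Banach Theorem shows that every continuous form that vanishes on $\mathcal{E}(V)$ is null.

Choose continuous forms $\lambda^\alpha$ dual to the $Y_\alpha$, and put
\[
b_j^\alpha(x)=\lambda^\alpha(S_j(x,\cdot)),\qquad R_j(x,z)=S_j(x,z)-\sum_\alpha b_j^\alpha(x)Y_\alpha(z).
\]
The operator $Y\mapsto Y-\sum_\alpha\lambda^\alpha(Y)Y_\alpha$ vanishes on $\mathcal{E}(V)$. Composing it with the evaluation of a component, or of a derivative of a component, at $z\in V$ gives a null form. Therefore
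\begin{equation}
\label{frozen}
\sum_j\int R_j(X,z)\,\delta X^j=0,\qquad\sum_j\int\partial_{z^i}R_j(X,z)\,\delta X^j=0.
\end{equation}
Let $\Gamma$ be a solution, and stop all processes before it leaves a compact subset of $V$. For a predictable process $\zeta$ with values in that subset, define
\[
\mathcal{I}(\zeta)=\sum_j\int R_j(X,\zeta)\,dX^j
+\frac12\sum_{j,k}\int\partial_{x^k}R_j(X,\zeta)\,d[X^k,X^j]
+\frac12\sum_{i,j}\int\partial_{z^i}R_j(X,\zeta)\,d[\Gamma^i,X^j].
\]
If $\zeta$ is constant, the first two terms add up to the first process in (\ref{frozen}), and the third term is a sum of brackets of the $\Gamma^i$ with the second. So $\mathcal{I}(\zeta)=0$. Integrating indicators extends this to those $\zeta$ that take finitely many values, and dominated convergence extends it to $\zeta=\Gamma$. Since $\mathcal{I}(\Gamma)=\sum_j\int R_j(X,\Gamma)\delta X^j$, this proves (\ref{reduced}).

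If $V'$ is relatively compact in $V$, apply Lemma~\ref{frame} and shrink $O$ so that $F_{\theta(q)}$ is defined on all of $V'$. Then $\kappa$ is injective in $z$, and by (\ref{reduced}) it is constant along solutions.

\medskip

\noindent\textbf{(ii)} Composing each component of $\kappa$ with $\arctan$, we may assume that $\kappa$ is bounded. Put $U=V\times O$. We first prove that, in the sense of distributions on $U$,
\begin{equation}
\label{weak}
\widetilde Y\kappa=0\qquad\text{for all }Y\in\mathfrak{g}(V).
\end{equation}
The vector fields that annihilate a distribution form a Lie algebra, so we only need to consider $Y\in\mathcal{E}(V)$. It is then enough to show that the form $\lambda(Y)=\int_U\kappa^i\,\mathcal{L}_{\widetilde Y}\mu$ is null, for each component $\kappa^i$ and each smooth top degree form $\mu$ with compact support in $U$.

Choose $\varepsilon>0$ such that the closed $3\varepsilon$-neighborhood of $\operatorname{supp}\mu$ lies in $U$. Multiply the vector fields $\widetilde S_j(x,\cdot)$ by a function in $C_c^\infty(U)$ that equals one on that neighborhood. Let $\varphi_t$ be the resulting stochastic flow, and put
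\[
\varphi_{s,t}=\varphi_t\circ\varphi_s^{-1},\qquad
\sigma_s=\inf\Big\{t\geq s\ \Big|\ \sup_y|\varphi_t(y)-\varphi_s(y)|\geq\varepsilon\Big\}.
\]
Before time $\sigma_s$, the map $\varphi_{s,t}$ moves every point by less than $\varepsilon$. Fix $s\leq t$. By the definition of a uniform rule and Fubini's Theorem, a.s.\ on $\{t<\sigma_s\}$ we have $\kappa\circ\varphi_{s,t}=\kappa$ almost everywhere in the $\varepsilon$-neighborhood of $\operatorname{supp}\mu$. A change of variables gives
\begin{equation}
\label{invariance}
\int\kappa^i\,\varphi_{s,t}^*\nu=\int\kappa^i\,\nu
\end{equation}
for all smooth top degree forms $\nu$ supported in $\operatorname{supp}\mu$. By continuity, a.s.\ this holds for all $t\in[s,\sigma_s)$ at once. On that interval,
\[
\varphi_{s,t}^*\mu=\mu+\sum_j\int_s^t\varphi_{s,v}^*\big(\mathcal{L}_{\widetilde S_j(X_v,\cdot)}\mu\big)\,\delta X_v^j.
\]
Multiply by $\kappa^i$ and integrate over $U$. The stochastic Fubini Theorem applies after localization, because the integrands and the coefficients of their It\^o differentials are jointly continuous and compactly supported in space. Using (\ref{invariance}) on both sides, we find that $N^\lambda$ is constant on $[s,\sigma_s)$. This holds a.s.\ for all rational $s$. By the uniform continuity of $\varphi$, along each path $\sigma_s-s$ is bounded away from zero for $s$ in any bounded interval. Hence $N^\lambda=0$, and (\ref{weak}) follows.

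Now let $r\leq nm$ be the maximal rank of $\ev_q$ on $\mathfrak{g}(V)$ for $q\in O$. Choose $Y_1,\ldots,Y_r\in\mathfrak{g}(V)$ and a nonempty open set $O'\subset O$ on which the vectors $\ev_q(Y_\alpha)$ are independent. Any $Y\in\mathfrak{g}(V)$ satisfies $\ev_q(Y)=\sum_\alpha c_\alpha(q)\ev_q(Y_\alpha)$ on $O'$, with smooth $c_\alpha$. The vector field $Z=\widetilde Y-\sum_\alpha c_\alpha\widetilde Y_\alpha$ on $V\times O'$ is tangent to the slices $V\times\{q\}$, and $Z\kappa=0$ by (\ref{weak}). If $Z$ were nonzero at some point, then in a flow box around it $\kappa$ would be almost everywhere constant on almost every integral curve of $Z$. This contradicts the injectivity of $\kappa(\cdot,q)$. So $Z=0$, and fixing $q\in O'$ gives $Y=\sum_\alpha c_\alpha(q)Y_\alpha$ on $V$. \quad$\blacksquare$

\begin{remark}
\label{effective}
\normalfont Suppose that $X=(t,W)$ with $W$ nondegenerate. By Lemma~\ref{doob}, $\mathcal{E}(V)$ is then the closed span of the vector fields $S_j(x,\cdot)|_V$, where $x$ ranges over the smallest closed set that a.s.\ contains the path of $X$. In this case Theorem~\ref{uniform theorem} gives the condition of~\cite{FLRZ} on that set, extended to measurable rules and arbitrary points. For general $X$, the identity (\ref{weak}) settles, for uniform rules, the question in \cite[Remark 2.5]{LO} on the necessity of tangency. Tangency always holds for the effective vector fields, and it can fail for the $S_j$ (Section~\ref{circle}).
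\end{remark}

\section{Examples}
\label{examples}

In this section $B$ and $B'$ are independent real Brownian motions. Unless otherwise stated, the noise consists of the time and the Brownian motions that appear in the equation.

\subsection{Superposition rules without the classical condition.}
\label{abel}

Consider the following stochastic relative of the Abel equations studied in~\cite{CGL}:
\[
\delta\Gamma=B'\,(\Gamma-B)^3dt+\delta B.
\]
Here $H_0=\partial_t+x'(z-x)^3\partial_z$, $H_1=\partial_x+\partial_z$, and $H_2=\partial_{x'}$. The field $H_1$ commutes with the other two, and $[H_2,H_0]=(z-x)^3\partial_z$ commutes with all three. Hence $\hol=\R\,z^3\partial_z$. The solutions are $\Gamma^z=B+z(1-2z^2\int B'dt)^{-1/2}$, and
\[
\Phi(z;q_1,q_2)=q_1+z\big(1-z^2+z^2(q_2-q_1)^{-2}\big)^{-1/2}
\]
is a rule based at $p=(0,1)$. On the other hand, the vector fields $S_j(x,\cdot)$ include $\partial_z$ and $z^3\partial_z$, which generate all the polynomial vector fields. By Remark~\ref{effective} there is no uniform rule on any interval.

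The continuous rules of Theorem~\ref{main} cannot always be made smooth. The analytic equation on $\R^2$
\[
\delta u=0,\qquad\delta v=e^{uB'}\delta B+uBe^{uB'}\delta B'
\]
has $\hol=0$, and its solutions are $(u,v+Be^{uB'})$. Suppose that a rule based at the points $p_a=(u_a,v_a)$ is smooth near $p$, and take $z=(u,0)$ with $u\neq u_a$ for all $a$. Comparing the coefficients of $\delta B$ by Lemma~\ref{doob} gives
\[
e^{uB'_t}=\sum_a\partial_{v_a}\Phi^2(z;\Gamma^p_t)\,e^{u_aB'_t}
\]
for small $t$, where $\Phi^2$ is the second component of $\Phi$. At the zeros of $B$ we have $\Gamma^p_t=p$. The values of $B'$ at the positive zeros of $B$ are nonzero and accumulate at $0$. So $e^{ux'}$ is a linear combination of the functions $e^{u_ax'}$, which is impossible.

\subsection{The double well.}
\label{well}

For $\delta\Gamma=(\Gamma-\Gamma^3)dt+\delta B$, the two coefficients generate the Lie algebra of all polynomial vector fields. That algebra equals its derived algebra, and therefore equals $\hol$. Apply Proposition~\ref{graph} with $Y=\prod_a(z-p_a)\,\partial_z$ and let $U$ exhaust the space. We obtain
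\[
P\big(\Gamma^z_T=f(B_T,\Gamma^{p_1}_T,\ldots,\Gamma^{p_m}_T)\big)=0
\]
for every $T>0$, every Borel function $f$, and every $z\notin\{p_1,\ldots,p_m\}$. The coefficients span the tangent bundle of $\R$, which is involutive. Thus the insufficiency of involutivity, noticed in~\cite{FLRZ}, persists for measurable rules based on one fixed family of solutions.

\subsection{A degenerate noise.}
\label{circle}

Let $X=(\cos B,\sin B)$ and $S_j(x,z)=x^je^{x^1z}\partial_z$ for $j=1,2$, where $x=(x^1,x^2)$. Since $X^1\delta X^1+X^2\delta X^2=0$, every form is null and $\mathfrak{g}(\R)=0$. All solutions are constant, and $\kappa(z,q)=z$ is a smooth uniform rule. However, the $\widetilde S_j$ are not tangent to its level sets, and the vector fields $S_j(x,\cdot)$ with $x$ on the unit circle span an infinite dimensional space. For a general semimartingale, the classical condition is therefore not necessary even for smooth uniform rules.

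\subsection{The role of analyticity.}
\label{smooth}

\noindent{\bf Trivial holonomy and no rule.} Let $(I_k)$ be a sequence in which each bounded open interval with rational endpoints occurs infinitely often. Let $\beta_k$ be a smooth function that is nonzero exactly on $I_k$, and let $\alpha_k\neq0$ be a bump function supported in $(\frac1{k+1},\frac1k)$. If $\varepsilon_k>0$ decreases fast enough, then $f(x,u)=\sum_k\varepsilon_k\alpha_k(x)\beta_k(u)$ is smooth. The equation
\[
\delta u=0,\qquad\delta v=\partial_xf(B,u)\,\delta B
\]
has $\hol=0$ and solutions $(u,v+f(B,u))$. Given points $p_a=(u_a,v_a)$, choose an interval $I$ in the sequence that contains no $u_a$, and take $z=(u,0)$ with $u\in I$. At arbitrarily small times, $\alpha_k(B_t)\neq0$ for some $k$ with $I_k=I$. At those times $\Gamma^p_t=\Gamma^p_0$ but $\Gamma^z_t\neq\Gamma^z_0$. So no superposition rule exists.

\medskip

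\noindent{\bf Infinite dimensional holonomy and a Borel rule.} Let $(t_k,x_k)$ be a dense sequence in $(0,\infty)\times\R$. Let $Q_k\subset(0,\infty)\times\R$ be a closed square centered at $(t_k,x_k)$, of side at most $1/k$, and so small that the graph of $B$ meets it with probability at most $2^{-k}$. By the Borel-Cantelli Lemma, the first time $\tau$ at which the graph meets $\bigcup_kQ_k$ is a.s.\ positive.

Let $\rho_k(s)$ be a smooth function with integral one, supported in the time side of $Q_k$. Let $\psi_k(x)\in[0,1]$ be a smooth function equal to $0$ below the space side of $Q_k$ and to $1$ above it. Choose $0<\varepsilon_{k+1}\leq\varepsilon_k/3$ decreasing so fast that $g(s,x)=\sum_k\varepsilon_k\rho_k(s)\psi_k(x)$ converges uniformly with all its derivatives. Consider the autonomous equation on $\R^4$
\[
\delta s=dt,\qquad\delta x=\delta B,\qquad\delta v=g(s,x)\,dt,\qquad\delta y=(y-y^3)\,dt+\delta B.
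\]
Its holonomy algebra projects onto that of Section~\ref{well}, so it is infinite dimensional.

The solution that starts at the origin has $s_t=t$ and $x_t=B_t$. For $t<\tau$ it also satisfies
\[
v_t=\sum_{Q_k\subset[0,t]\times\R}\varepsilon_k\mathbf{1}_{\{B_{t_k}>x_k\}}
+\sum_{Q_k\not\subset[0,t]\times\R}\varepsilon_k\psi_k(B_t)\int_0^t\rho_k(s)\,ds.
\]
The second sum is a Borel function of $(s_t,x_t)$. The first has the form $\sum_k\varepsilon_kc_k$ with $c_k\in\{0,1\}$, and its value determines the sequence $(c_k)$ continuously. By density, for $0<t'<t$,
\[
B_{t'}=\lim_{\epsilon\downarrow0}\,\sup\{x_k\mid c_k=1,\ |t_k-t'|<\epsilon\}.
\]
Hence the whole path of $B$ on $[0,t]$ is a Borel function of $(s_t,x_t,v_t)$. Because the noise is additive, the value at time $t$ of any solution is a continuous function of that path. The equation thus has a superposition rule with $m=1$ and $\tau_z=\tau$. In particular, Theorem~\ref{main}~(ii) is false for Brownian $W$ if none of (a), (b), (c) is assumed.

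\end{document}
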